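\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}^2}
\newcommand{\cH}{\mathcal{H}^2}
\newcommand{\cA}{\mathcal{A}^2_{\mathbb{G}}}
\newcommand{\bmo}{\mathrm{bmo}}

\begin{document}

\title{Backward stochastic differential equations with nonlinear conditional reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward stochastic differential equations reflected through the constraint $\E[\ell(t,Y_t)-S_t|\G_t]\ge0$, where $\{\G_t\}$ is a sub-filtration and $\ell$ is an increasing loss function. Hu, Huang and Li solved the case $\ell(t,y)=y$ and left the nonlinear case open. We prove existence and uniqueness, for Lipschitz drivers depending on both $y$ and $z$, in two settings. In the first, the sub-filtration is arbitrary, the data are square integrable, and $\ell$ satisfies a curvature condition (with a sign condition on the data if $\ell$ is not affine). This contains the linear theorem. In the second, the sub-filtration is of the kind generated by a noisy observation, the data are bounded, and $\ell$ is any smooth function with $\ell_y>0$. Both proofs compare two solutions through a Bregman divergence. We also show that restrictions of this kind are unavoidable. For every increasing $C^2$ loss $\ell(y)$ with $\ell_y>0$ that is not affine, uniqueness fails for some square integrable data. Under delayed information it can fail even for a smooth concave loss, bounded data and a zero driver.
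\end{abstract}

\section{Introduction}

In the reflected backward stochastic differential equation (RBSDE) of El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ}, one looks for adapted processes $(Y,Z,K)$, with $K$ nondecreasing, such that
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+K_T-K_t-\int_t^TZ_s\cdot dW_s,\quad 0\le t\le T,
\end{equation}
and $Y_t\ge S_t$. The process $K$ may increase only while the constraint is binding. Briand, Elie and Hu \cite{BEH} replaced the pointwise constraint by $\E[\ell(t,Y_t)]\ge0$ and took $K$ deterministic. They proved well-posedness for Lipschitz drivers, square integrable data and increasing bi-Lipschitz losses $\ell$.

Hu, Huang and Li \cite{HHL} connected the two problems by means of a sub-filtration $\bG=\{\G_t\}$. Their main result \cite[Theorem 2.3]{HHL} gives a unique solution, with $K$ adapted to $\bG$, under the linear constraint
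\begin{equation}\label{lin}
\E[Y_t-S_t|\G_t]\ge0,
\end{equation}
provided that $\bG$ is quasi-left-continuous. Li removed the last assumption by penalization \cite{Li1} and treated two linear barriers \cite{Li2}. In \cite{Li3} he studied the different, pointwise constraint $Y_t\ge h(t,Y_t,\E[Y_t|\G_t])$.

This paper deals with the constraint
\begin{equation}\label{nonlin}
\E[\ell(t,Y_t)-S_t|\G_t]\ge0,\quad 0\le t\le T.
\end{equation}
The problem of placing a nonlinear loss inside the conditional expectation is posed in \cite[Remark 2.3]{HHL}. To our knowledge it has remained open. Two examples indicate which losses and filtrations are of interest.

\emph{Example 1.1} (A utility floor). Let $Y$ be the value of a hedging portfolio. A supervisor with information $\bG$ requires its conditional expected utility to stay above a given level. This is \eqref{nonlin} with a concave $\ell$. The choice $\ell(y)=-e^{-\gamma y}$ bounds the conditional entropic risk of $Y_t$. Constraint \eqref{lin} describes only a risk-neutral supervisor.

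\emph{Example 1.2} (A hidden drift). Suppose that the supervisor sees only a log-price $O_t=\int_0^th_sds+W^1_t$, whose drift $h$ depends on unobserved noise. Then $\bG$-martingales are in general not martingales of the full filtration.

The usual uniqueness proof applies It\^o's formula to $|Y-Y'|^2$ and needs the sign of $\E[Y_t-Y_t'|\G_t]\,d(K-K')_t$. Under \eqref{nonlin} one knows only the sign of $\E[\ell(t,Y_t)-\ell(t,Y'_t)|\G_t]\,d(K-K')_t$. With full information one can invert $\ell$. With no information $K$ is deterministic and creates no martingale term. Between these extremes neither simplification is available. A similar difficulty occurs for the particle systems of Briand and Hibon \cite{BH}, whose nonlinear case is restricted to drivers independent of $z$.

Our results are as follows. The driver is an arbitrary Lipschitz function of $(y,z)$, and no smallness condition is imposed.
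\begin{itemize}
\item \emph{Arbitrary $\bG$} (Theorem \ref{main1}). There is a unique solution for square integrable data if $\ell$ is smooth and bi-Lipschitz and $\ell_y^{-q}$ is concave, for some $q>1$, either on $\R$ or on $[0,\infty)$. In the second case we ask that $\xi\ge0$ and $f(\cdot,0,0)\ge0$. The choice $\ell(t,y)=y$ gives the well-posedness theorems of \cite{HHL,Li1}.
\item \emph{Arbitrary smooth $\ell$} (Theorem \ref{main2}). For a class of filtrations which includes Example 1.2 with bounded $h$, and for bounded data, there is a unique bounded solution whenever $\ell$ is smooth and $\ell_y>0$. Neither concavity nor a bi-Lipschitz bound is needed.
\item \emph{Non-uniqueness} (Theorems \ref{cex1} and \ref{cex2}). For \emph{no} nonlinear smooth loss $\ell(y)$ does uniqueness hold for all the data admitted in \cite{HHL}. Moreover, neither the curvature condition in the first result nor the condition on $\bG$ in the second can be dropped.
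\end{itemize}

The main tool is the Bregman divergence of a primitive of $\ell$. Its derivative in the first variable is $\ell(t,y)-\ell(t,y')$, which is exactly the quantity controlled by \eqref{nonlin}. The curvature condition is a strict form of the criterion of Bauschke and Borwein \cite{BB} for joint convexity of a Bregman divergence. Several other ingredients are borrowed. The penalization follows \cite{KKPPQ,Li1}. The shift that restores the constraint comes from \cite{BEH}, and its Snell envelope from \cite{BH,HHL}. The combination of a state-dependent quadratic form with BMO bounds is familiar from obliquely reflected BSDEs; see Chassagneux and Richou \cite{CR}.

Section 2 sets up the equation and solves it for an arbitrary sub-filtration. Section 3 treats general losses under noisy observation. Section 4 contains the two counterexamples.

\section{Nonlinear conditional RBSDEs with general partial information}

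\subsection{Preliminary}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with completed filtration $\bF=\{\F_t\}$. Let $\bG=\{\G_t\}$ be any right-continuous filtration that contains the null sets and satisfies $\G_t\subseteq\F_t$. We use three spaces:
\begin{itemize}
\item $\cS$, the continuous $\bF$-adapted processes with $\E\sup_t|\varphi_t|^2<\infty$;
\item $\cH$, the $\bF$-progressive processes with $\E\int_0^T|\varphi_t|^2dt<\infty$, with the equivalent norms $\|\varphi\|_\beta^2=\E\int_0^Te^{\beta t}|\varphi_t|^2dt$;
\item $\cA$, the nondecreasing $\bG$-adapted elements of $\cS$ that start from $0$.
\end{itemize}
If $H$ is continuous and $\sup_t|H_t|\in L^2$, then $\E[H_t|\G_t]$ denotes the $\bG$-optional projection. It is c\`adl\`ag, and for every $K\in\cA$ and every $\bG$-stopping time $\tau\le T$,
\begin{equation}\label{proj}
\E\sup_t\big|\E[H_t|\G_t]\big|^2\le4\,\E\sup_t|H_t|^2,\qquad
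\E\int_\tau^TH_tdK_t=\E\int_\tau^T\E[H_t|\G_t]dK_t;
\end{equation}
see \cite[Chapter VI]{DM}. We write
$$R^Y_t=\E[\ell(t,Y_t)-S_t|\G_t]$$
and consider the equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+K_T-K_t-\int_t^TZ_s\cdot dW_s,\quad t\in[0,T],\\
&R^Y_t\ge0,\quad t\in[0,T];\qquad\int_0^TR^Y_tdK_t=0.
\end{aligned}\right.
\end{equation}

\begin{definition}
By a solution we mean a triple in $\cS\times\cH\times\cA$ for which \eqref{eq} holds almost surely.
\end{definition}

Subscripts of $\ell$ denote partial derivatives, and primes label a second triple. The letters $c,C$ denote positive constants that may change from line to line. Our assumptions are the following.
\begin{description}
\item[(H1)] The driver $f$ is progressive, $f(\cdot,0,0)\in\cH$, and
$$|f(t,y,z)-f(t,y',z')|\le\mu(|y-y'|+|z-z'|).$$
Moreover $S\in\cS$, $\xi\in L^2(\F_T)$ and $\E[\ell(T,\xi)-S_T|\G_T]\ge0$.
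\item[(H2)] The functions $\ell,\ell_t,\ell_y,\ell_{ty},\ell_{yy}$ are continuous on $[0,T]\times\R$, with $0<c_0\le\ell_y\le C_0$ and $|\ell_{ty}|+|\ell_{yy}|\le C_0$.
\item[(H3)] For some $q>1$, and for $I=\R$ or $I=[0,\infty)$, the function $y\mapsto\ell_y(t,y)^{-q}$ is concave on $I$ for each $t$. If $I=[0,\infty)$, then also $\xi\ge0$ and $f(\cdot,0,0)\ge0$.
\end{description}

\begin{remark}\label{rem}
A positive concave function is constant on $\R$ and nondecreasing on $[0,\infty)$. So $I=\R$ is the case where $\ell(t,\cdot)$ is affine, and in both cases $\ell_{yy}\le0$ on $I$. If $\ell$ is $C^3$ in $y$, the concavity in (H3) reads $\ell_y\ell_{yyy}\ge(1+q)\ell_{yy}^2$. On $[0,\infty)$ it holds for
$$y+\gamma(1+y)^p\ \ (\gamma>0,\ 0<p<1),\qquad y+\gamma\log(1+y)\ \ (\gamma>0),\qquad y-\gamma e^{-y}\ \ (0<\gamma<1),$$
with $q=1/(1-p)$, $q=1+2/\gamma$ and $q=1/\gamma$ respectively.

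If $I=[0,\infty)$, every triple in $\cS\times\cH\times\cA$ that satisfies \eqref{bsde} has $Y\ge0$. This is the comparison theorem for supersolutions \cite{EPQ}.
\end{remark}

\subsection{Uniqueness of the solution}

For $y,y'\in\R$ and $z,z'\in\R^d$, put $\Delta y=y-y'$, $\Delta z=z-z'$, $a=\ell_y(t,y)$, $a'=\ell_y(t,y')$, and define
\begin{equation}\label{def}
\begin{aligned}
B&=\int_{y'}^y\big(\ell(t,u)-\ell(t,y')\big)du,\qquad
\Delta\ell=\ell(t,y)-\ell(t,y'),\qquad \rho=\Delta\ell-a'\Delta y,\\
Q&=a|z|^2-2a'z\cdot z'+\big(a'-\ell_{yy}(t,y')\Delta y\big)|z'|^2.
\end{aligned}
\end{equation}
Then $\partial_yB=\Delta\ell$, $\partial_{y'}B=\rho-\Delta\ell$, and $Q$ is the Hessian form of $B$ in $(y,y')$. By (H2),
\begin{equation}\label{size}
\tfrac{c_0}2|\Delta y|^2\le B\le\tfrac{C_0}2|\Delta y|^2,\qquad
|\partial_tB|+|\rho|\le C|\Delta y|^2,\qquad |\Delta\ell|+|\rho|\le C|\Delta y|.
\end{equation}

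\begin{proposition}\label{ito}
Assume (H2) and $S\in\cS$. Let $(Y,Z,K)\in\cS\times\cH\times\cA$ and $F\in\cH$ satisfy $-dY=Fdt+dK-Z\cdot dW$, and suppose that the measure $R^YdK$ is nonpositive. Let $(Y',Z',K')$ and $F'$ have the same properties. Set
$$\Theta=\E\int_0^T(R^Y_t)^-dK'_t+\E\int_0^T(R^{Y'}_t)^-dK_t,$$
and evaluate the functions \eqref{def} along the two triples. Then, for every $\beta\ge0$ and every $\bG$-stopping time $\tau\le T$,
\begin{equation}\label{key}
\begin{aligned}
\E\Big[e^{\beta\tau}B_\tau+\int_\tau^Te^{\beta s}\big(\beta B+\tfrac12Q\big)ds\Big]
\le{}&\E\int_\tau^Te^{\beta s}\big[(\Delta\ell\,\Delta F+\rho F'-\partial_tB)ds+\rho\,dK'\big]\\
&+e^{\beta T}(\E B_T+\Theta).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
It\^o's formula gives
$$-dB=\big(\Delta\ell\,\Delta F+\rho F'-\partial_tB-\tfrac12Q\big)dt+\rho\,dK'+\Delta\ell\,d(K-K')-(\Delta\ell\,\Delta Z+\rho Z')\cdot dW.$$
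Multiply by $e^{\beta t}$ and integrate over $[\tau,T]$. By \eqref{size} and the Burkholder--Davis--Gundy inequality, the stochastic integral is a true martingale. All terms other than the integral of $Q$ are integrable, so that one is integrable too. By \eqref{proj}, in the expectation we may replace $\Delta\ell\,d(K-K')$ by
$$(R^Y-R^{Y'})\,d(K-K')\le(R^Y)^-dK'+(R^{Y'})^-dK.$$
This gives \eqref{key}.
\end{proof}

Assumption (H3) makes $Q$ large enough to absorb the term $\rho F'$.

\begin{lemma}\label{point}
Assume (H1)--(H3). For $y,y'\in I$ and $z,z'\in\R^d$ we have $\rho\le0$ and
$$\Delta\ell\,\big(f(t,y,z)-f(t,y',z')\big)+\rho f(t,y',z')-\partial_tB-\tfrac12Q\le C|\Delta y|^2-c|\Delta z|^2.$$
\end{lemma}

\begin{proof}
If $I=\R$, then $\rho=0$ and $Q=a|\Delta z|^2$, so Young's inequality suffices. Let $I=[0,\infty)$, and put $\psi=\ell_y(t,\cdot)^{-q}$ and $r=a'/a\in[c_0/C_0,C_0/c_0]$.

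The concave function $\psi$ lies below its tangent at $y'$. This says that
$$-\ell_{yy}(t,y')\Delta y\ge a'\,\frac{r^q-1}{q}.$$
Completing the square, we obtain
$$Q\ge a|z-rz'|^2+a'\Big(\frac{r^q-1}q-(r-1)\Big)|z'|^2.$$
Since $q>1$ and $r$ stays in a compact subset of $(0,\infty)$, the last bracket is at least $c(r-1)^2$. As $\Delta z=(z-rz')+(r-1)z'$, it follows that
\begin{equation}\label{Qlow}
Q\ge c\big(|\Delta z|^2+|a-a'|^2|z'|^2\big).
\end{equation}

Next, $\ell_y(t,\cdot)$ is nonincreasing on $I$. Hence $\rho\le0$ and $|\rho|\le|a-a'||\Delta y|$. Let $y'>0$. Since $\psi$ is concave and nondecreasing, its slope between $y$ and $y'$ is at most its slope between $0$ and $y'$, hence at most $c_0^{-q}/y'$. Therefore
$$y'|a-a'|\le Cy'|\psi(y)-\psi(y')|\le C|\Delta y|,$$
and this is trivially true for $y'=0$. Using $f(t,0,0)\ge0$, we get
$$\rho f(t,y',z')\le\mu|\rho|(y'+|z'|)\le C|\Delta y|^2+\mu|\Delta y|\,|a-a'|\,|z'|.$$
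Combine this with \eqref{size}, \eqref{Qlow} and Young's inequality.
\end{proof}

\begin{theorem}\label{est}
Assume (H1)--(H3). Let $(Y,Z,K)$ and $(Y',Z',K')$ be as in Proposition \ref{ito}, with $F=f(\cdot,Y,Z)$ and $F'=f(\cdot,Y',Z')$, and suppose that $Y,Y'$ take values in $I$. Then, for every $\bG$-stopping time $\tau\le T$,
$$\E\Big[|\Delta Y_\tau|^2+|\Delta K_\tau|^2+\int_0^T\big(|\Delta Y_s|^2+|\Delta Z_s|^2\big)ds\Big]\le C\big(\E|\Delta Y_T|^2+\Theta\big),$$
where $C$ depends only on $T,\mu,c_0,C_0,q$.
\end{theorem}

\begin{proof}
Insert Lemma \ref{point} into \eqref{key} and drop the term $\rho\,dK'\le0$. Choose $\beta$ so large that $\beta B$ exceeds the term $C|\Delta Y|^2$ by at least $|\Delta Y|^2$. The resulting inequality, used at $\tau$ and at $0$, bounds $\E|\Delta Y_\tau|^2$, $|\Delta Y_0|^2$ and the integral. The bound on $\Delta K_\tau$ then follows from
$$\Delta K_\tau=\Delta Y_0-\Delta Y_\tau-\int_0^\tau\Delta F_sds+\int_0^\tau\Delta Z_s\cdot dW_s.\qedhere$$
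\end{proof}

Two solutions of \eqref{eq} have $\Theta=0$, and their first components take values in $I$ by Remark \ref{rem}. We have proved:

\begin{theorem}\label{uniq}
Under (H1)--(H3), any two solutions of \eqref{eq} coincide.
\end{theorem}

\subsection{Existence of a solution}

For $n\ge1$, write $R^n=R^{Y^n}$ and consider
\begin{equation}\label{pen}
Y^n_t=\xi+\int_t^Tf(s,Y^n_s,Z^n_s)ds+K^n_T-K^n_t-\int_t^TZ^n_s\cdot dW_s,\qquad K^n_t=n\int_0^t(R^n_s)^-ds.
\end{equation}
Conditional expectation is a contraction of $L^2$. So the map $(Y,Z)\mapsto f(\cdot,Y,Z)+n(R^Y)^-$ is Lipschitz for $\|\cdot\|_\beta$, with a constant independent of $\beta$. The usual contraction argument \cite{EPQ} therefore gives a unique solution $(Y^n,Z^n)\in\cS\times\cH$. We have $K^n\in\cA$ and $R^ndK^n\le0$, and $Y^n$ takes values in $I$ by Remark \ref{rem}.

The sequence $Y^n$ need not be monotone. We estimate the violation of the constraint directly, adapting the exponential weight of \cite[Section 6]{KKPPQ}.

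\begin{proposition}\label{penest}
Under (H1)--(H3),
$$\sup_n\E\Big[\int_0^T\big(|Y^n_s|^2+|Z^n_s|^2\big)ds+|K^n_T|^2\Big]<\infty,\qquad
\lim_{n\to\infty}\E\sup_t\big((R^n_t)^-\big)^2=0.$$
\end{proposition}

\begin{proof}
Step 1. Apply Proposition \ref{ito} to $(Y^n,Z^n,K^n)$ and the zero triple, with $F'=0$ and $\tau=0$. Here $Q\ge c_0|Z^n|^2$, and $\Theta\le C\|K^n_T\|_{L^2}$ by \eqref{proj}. For large $\beta$, Young's inequality gives
$$|Y^n_0|^2+\E\int_0^T\big(|Y^n_s|^2+|Z^n_s|^2\big)ds\le C\big(1+\|K^n_T\|_{L^2}\big).$$
Equation \eqref{pen} at $t=0$ then yields $\|K^n_T\|_{L^2}^2\le C(1+\|K^n_T\|_{L^2})$. This proves the first claim.

Step 2. Put $\lambda=c_0n$. Along $(Y^n,Z^n)$ we have
$$\ell_{yy}\le0,\qquad \ell_y\,dK^n\ge-\lambda R^nds,\qquad |\ell_t|+|\ell_yf|\le\Gamma^n:=C\big(1+|f(\cdot,0,0)|+|Y^n|+|Z^n|\big).$$
By Step 1, $\Gamma^n$ is bounded in $\cH$. It\^o's formula for $s\mapsto e^{-\lambda(s-t)}\ell(s,Y^n_s)$ gives
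$$\ell(t,Y^n_t)\ge\E\Big[e^{-\lambda(T-t)}\ell(T,\xi)+\int_t^Te^{-\lambda(s-t)}\big(\lambda\ell(s,Y^n_s)-\lambda R^n_s-\Gamma^n_s\big)ds\,\Big|\,\F_t\Big].$$
Now condition on $\G_t$. For $s\ge t$ we have $\E[\ell(s,Y^n_s)-R^n_s|\G_t]=\E[S_s|\G_t]$, and (H1) gives $\E[\ell(T,\xi)|\G_t]\ge\E[S_T|\G_t]$. Hence $R^n_t\ge-\E[\varepsilon_n|\G_t]$, where
$$\varepsilon_n=\sup_t\Big|e^{-\lambda(T-t)}S_T+\int_t^T\lambda e^{-\lambda(s-t)}S_sds-S_t\Big|+\Big(\frac1{2\lambda}\int_0^T|\Gamma^n_s|^2ds\Big)^{1/2}.$$
By right-continuity this holds for all $t$ simultaneously. The first term of $\varepsilon_n$ is at most $2\sup_t|S_t|$, and it tends to $0$ because the paths of $S$ are uniformly continuous. So $\varepsilon_n\to0$ in $L^2$, and Doob's inequality proves the second claim.
\end{proof}

\begin{theorem}\label{main1}
Let $\bG$ be an arbitrary sub-filtration satisfying the usual conditions, and assume (H1)--(H3). Then \eqref{eq} has exactly one solution. It is the limit of $(Y^n,Z^n,K^n)$ in $\cS\times\cH\times\cS$.
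\end{theorem}

\begin{proof}
Apply Theorem \ref{est} to the solutions of \eqref{pen} with indices $n$ and $m$. By Proposition \ref{penest} and the Cauchy--Schwarz inequality, the corresponding $\Theta=\Theta_{n,m}$ tends to $0$ as $n,m\to\infty$. Hence $(Y^n,Z^n)$ converges in $\cH\times\cH$, $Y^n_0$ converges, and $K^n_T$ converges in $L^2$.

For $\varepsilon>0$, the time $\tau=\inf\{t:|K^n_t-K^m_t|\ge\varepsilon\}\wedge T$ is a $\bG$-stopping time. Therefore
$$\mathbb{P}\Big(\sup_t|K^n_t-K^m_t|\ge\varepsilon\Big)\le C\varepsilon^{-2}\Theta_{n,m}.$$
Thus $K^n$ converges uniformly in probability to some $K\in\cA$. The variables $\sup_t|K^n_t-K_t|^2\le2|K^n_T|^2+2|K_T|^2$ are uniformly integrable, so the convergence holds in $\cS$. Writing \eqref{pen} forward in time, we see that $Y^n$ converges in $\cS$ and that the limit $(Y,Z,K)$ satisfies \eqref{bsde}.

By \eqref{proj}, $\sup_t|R^n_t-R^Y_t|\to0$ in $L^2$. So $R^Y\ge0$ by Proposition \ref{penest}. Along a subsequence, almost surely, $R^n\to R^Y$ and $K^n\to K$ uniformly. The measures $dK^n$ then converge weakly to $dK$, and $dK$ does not charge the countably many jump times of $R^Y$. Hence
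$$\int_0^TR^YdK=\lim_n\int_0^TR^ndK^n\le0,$$
and this integral must be zero. Uniqueness is Theorem \ref{uniq}.
\end{proof}

\section{General loss functions under noisy observation}

We now remove the curvature condition. For $g\in\cH$, set
$$\|g\|_{\bmo}^2=\sup_\sigma\Big\|\E\Big[\int_\sigma^T|g_s|^2ds\,\Big|\,\F_\sigma\Big]\Big\|_\infty,$$
where $\sigma$ runs over the $\bF$-stopping times. We assume:
\begin{description}
\item[(H4)] There is a bounded $\bF$-progressive $\R^d$-valued process $\alpha$ such that every square integrable $\bG$-martingale $N$ satisfies $dN_t=\eta_t\cdot(dW_t+\alpha_tdt)$ for some $\eta\in\cH$.
\item[(H5)] $\xi$ is bounded, $\|f(\cdot,0,0)\|_{\bmo}<\infty$, and $S_t\le\ell(t,M)$ for all $t$ and some constant $M\ge0$.
\end{description}

\begin{remark}
(H4) holds with $\alpha=0$ if every $\bG$-martingale is an $\bF$-martingale. This covers the filtrations of \cite[Sections 3 and 4]{HHL}. It also holds if $\bG$ is generated by $O_t=\int_0^th_sds+(W^1_t,\dots,W^m_t)$ with $h$ bounded and $\bF$-progressive. Indeed, by Fujisaki, Kallianpur and Kunita \cite{FKK}, every square integrable $\bG$-martingale is then a stochastic integral against the innovation $O_t-\int_0^t\E[h_s|\G_s]ds$. So one can take $\alpha_t=(h_t-\E[h_t|\G_t],0)$.
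\end{remark}

Under (H4), \emph{the optional projection of every $H\in\cS$ is continuous}. To see this, take a piecewise linear interpolation $\sum_i\chi_i(t)H_{t_i}$ of $H$, with deterministic hat functions $\chi_i$. Its projection $\sum_i\chi_i(t)\E[H_{t_i}|\G_t]$ is continuous, and \eqref{proj} lets us pass to the limit.

\subsection{An auxiliary equation}

Until Theorem \ref{main2} we assume (H1), (H2), (H4) and (H5). We work on an interval $J=[t_0,T]$ of length $h\le1$, with $K_{t_0}=0$. All spaces and norms refer to $J$, and Proposition \ref{ito} holds on $J$ with the same proof. We also write
$$\|\varphi\|_{*,\beta}^2=\E\sup_{t\in J}e^{\beta t}|\varphi_t|^2,$$
so that $\|\varphi\|_\beta\le\|\varphi\|_{*,\beta}$. For $g\in\cH$, let $(X,\zeta)\in\cS\times\cH$ solve
\begin{equation}\label{X}
X_t=\xi+\int_t^Tg_sds-\int_t^T\zeta_s\cdot dW_s,\quad t\in J.
\end{equation}

\begin{proposition}\label{snell}
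There is a unique $K\in\cA$ such that, with $U_t=\E[K_T-K_t|\G_t]$ and $Y=X+U$, we have $R^Y\ge0$ and $\int_JR^YdK=0$. If $X$ is bounded, then $0\le U\le M+\|X\|_\infty$. For two inputs $g,g'$ and every $\beta\ge0$,
\begin{equation}\label{Ulip}
\|\Delta U\|_{*,\beta}\le2(C_0/c_0)\|\Delta X\|_{*,\beta}.
\end{equation}
\end{proposition}

\begin{proof}
For rational $u$, let $H_t(u)=\E[\ell(t,X_t+u)-S_t|\G_t]$, a continuous process. Outside one null set,
$$c_0(u-u')\le H_t(u)-H_t(u')\le C_0(u-u')$$
for all $t$ and all rational $u>u'$. So $H$ extends to a continuous function of $(t,u)\in J\times\R$ with the same bounds. Let $L_t$ be the unique zero of $H_t$. The process $L$ is continuous and $\bG$-adapted, $|L_t|\le|H_t(0)|/c_0$, and $L_T\le0$ by (H1).

Let $U\in\cS$ be $\bG$-adapted. Approximating $U_t$ by rational-valued variables gives $R^{X+U}_t=H_t(U_t)$. The two requirements of the proposition are therefore equivalent to
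\begin{equation}\label{flat}
U\ge L,\qquad\int_J(U_t-L_t)dK_t=0.
\end{equation}

Let $U_t=\operatorname{ess\,sup}_\sigma\E[L^+_\sigma|\G_t]$, where $\sigma$ runs over the $\bG$-stopping times with values in $[t,T]$. The Snell envelope of a nonnegative continuous reward with integrable supremum has a Doob--Meyer decomposition $U=N-K$, in which $K$ is continuous and $dK$ is carried by $\{U=L^+\}$; see \cite[Theorem D.13]{KS}. Here $U_T=0$, so $U_t=\E[K_T-K_t|\G_t]$. Also $K_T\in L^2$, because $\sup_tU_t\in L^2$. If $\sigma_0$ is the first zero of $U$, then $\E[K_T-K_{\sigma_0}]=\E U_{\sigma_0}=0$. Thus $dK$ is carried by $\{U=L^+,\,U>0\}\subseteq\{U=L\}$, which proves \eqref{flat}.

Conversely, let $K\in\cA$ and its potential $U$ satisfy \eqref{flat}. Then $U$ is a $\bG$-supermartingale above $L^+$. For $\sigma=\inf\{s\ge t:U_s=L_s\}\wedge T$ we have $K_\sigma=K_t$, whence $U_t=\E[L^+_\sigma|\G_t]$. So $U$ is the Snell envelope of $L^+$, and $K$ is determined by the Doob--Meyer decomposition.

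By (H5), $H_t(M+\|X\|_\infty)\ge0$, which gives the bound on $U$. Finally, $|\Delta L_t|\le(C_0/c_0)\E[|\Delta X_t|\,|\G_t]$. The formula for $U$ then gives
$$e^{\beta t/2}|\Delta U_t|\le\frac{C_0}{c_0}\,\E\Big[\sup_{s\in J}e^{\beta s/2}|\Delta X_s|\,\Big|\,\G_t\Big],$$
and Doob's inequality yields \eqref{Ulip}.
\end{proof}

By (H4), $dU=\eta\cdot(dW+\alpha\,dt)-dK$ for some $\eta\in\cH$. With $Z=\zeta+\eta$ we obtain
\begin{equation}\label{Y}
-dY=F\,dt+dK-Z\cdot dW,\qquad F=g-\alpha\cdot\eta,\qquad Y_T=\xi.
\end{equation}
Define $\Phi:\cH\to\cH$ by
$$\Phi(g)=f(\cdot,Y,Z)+\alpha\cdot\eta.$$
By \eqref{Y}, a fixed point of $\Phi$ gives a solution of \eqref{eq} on $J$.

Every solution $(Y,Z,K)$ on $J$ arises in this way. Indeed, define $U_t=\E[K_T-K_t|\G_t]$, take $\eta$ from (H4), and put $g=f(\cdot,Y,Z)+\alpha\cdot\eta$. Then $(Y-U,Z-\eta)$ solves \eqref{X}, and the uniqueness in Proposition \ref{snell} gives $\Phi(g)=g$.

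\subsection{Existence and uniqueness of the solution}

\begin{proposition}\label{local}
Suppose in addition that $\ell_{yyy}$ is continuous and bounded. There is $h_0>0$, depending only on $\mu$ and $\|\alpha\|_\infty$, such that \eqref{eq} has exactly one solution on $J$ when $h\le h_0$. Its component $Y$ is bounded by a constant depending only on $\mu$, $\|\alpha\|_\infty$, $M$, $\|\xi\|_\infty$ and $\|f(\cdot,0,0)\|_{\bmo}$.
\end{proposition}

\begin{proof}
Step 1. We find a set that $\Phi$ maps into itself. Let $\|g\|_{\bmo}<\infty$ and put
$$u=M+\|\xi\|_\infty+\sqrt h\,\|g\|_{\bmo}.$$
Then $|X|\le u-M$, $0\le U\le u$ and $|Y|\le2u$. It\^o's formula for $X^2$ gives $\|\zeta\|_{\bmo}^2\le3u^2$. In It\^o's formula for $(u-U)^2$ the term $2(u-U)dK$ is nonnegative. So, for every $\bF$-stopping time $\sigma$ in $J$,
$$\E\Big[\int_\sigma^T|\eta|^2ds\,\Big|\,\F_\sigma\Big]\le u^2+2u\|\alpha\|_\infty\E\Big[\int_\sigma^T|\eta|\,ds\,\Big|\,\F_\sigma\Big].$$
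Hence $\|\eta\|_{\bmo}^2\le(2+4\|\alpha\|_\infty^2)u^2$. Since $K_T-K_\sigma=U_\sigma+\int_\sigma^T\eta\cdot(dW+\alpha\,ds)$, we also have $\E[K_T-K_\sigma|\F_\sigma]\le Cu$. These bounds give
$$\|\Phi(g)\|_{\bmo}\le\|f(\cdot,0,0)\|_{\bmo}+C_1u,$$
where $C_1\ge1$ depends only on $\mu$ and $\|\alpha\|_\infty$. Put
$$h_0=(2C_1)^{-2},\qquad r=2\|f(\cdot,0,0)\|_{\bmo}+2C_1(M+\|\xi\|_\infty).$$
For $h\le h_0$, the map $\Phi$ sends $\mathcal B=\{g:\|g\|_{\bmo}\le r\}$ into itself. By Fatou's lemma, $\mathcal B$ is closed in $\cH$.

Step 2. We show that, for $g\in\cH$, $g'\in\mathcal B$ and $\beta\ge1$,
\begin{equation}\label{contr}
\|\Phi(g)-\Phi(g')\|_\beta\le C\beta^{-1/4}\|\Delta g\|_\beta.
\end{equation}
In this step $C$ does not depend on $g$, $g'$ or $\beta$. By the Cauchy--Schwarz inequality,
$$e^{\beta t/2}|\Delta X_t|\le\beta^{-1/2}\,\E\Big[\Big(\int_Je^{\beta s}|\Delta g_s|^2ds\Big)^{1/2}\Big|\,\F_t\Big].$$
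It\^o's formula for $e^{\beta t}|\Delta X_t|^2$ gives $\|\Delta\zeta\|_\beta^2\le\beta^{-1}\|\Delta g\|_\beta^2$. With Doob's inequality and \eqref{Ulip}, we obtain
\begin{equation}\label{small}
\|\Delta Y\|_{*,\beta}+\|\Delta\zeta\|_\beta\le C\beta^{-1/2}\|\Delta g\|_\beta.
\end{equation}

It remains to estimate $\Delta Z$. Rewrite $Q$ as
$$Q=a|\Delta z|^2+2(a-a')\Delta z\cdot z'+\big(a-a'-\ell_{yy}(t,y')\Delta y\big)|z'|^2.$$
Since $\ell_{yy}$ and $\ell_{yyy}$ are bounded, $Q\ge\frac{c_0}2|\Delta z|^2-C|\Delta y|^2|z'|^2$. Apply Proposition \ref{ito} to \eqref{Y} with $\tau=t_0$. Here $\Theta=0$ and $B_T=0$, so \eqref{size} gives
\begin{equation}\label{Z}
\|\Delta Z\|_\beta^2\le C\|\Delta Y\|_\beta\|\Delta F\|_\beta+C\,\E\int_JD_s\,dA_s,
\end{equation}
where $D_s=e^{\beta s}|\Delta Y_s|^2$ and $dA=(1+|F'|+|Z'|^2)ds+dK'$.

Because $g'\in\mathcal B$, Step 1 shows that $\E[A_T-A_\sigma|\F_\sigma]\le C$ for all $\bF$-stopping times $\sigma$ in $J$. With $\sigma_x=\inf\{s\in J:D_s>x\}\wedge T$, we therefore have
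$$\E\int_JD\,dA\le\int_0^\infty\E[A_T-A_{\sigma_x}]\,dx\le C\int_0^\infty\mathbb{P}\Big(\sup_JD>x\Big)dx=C\|\Delta Y\|_{*,\beta}^2.$$
Moreover $\Delta\eta=\Delta Z-\Delta\zeta$, so $\|\Delta F\|_\beta\le C(\|\Delta g\|_\beta+\|\Delta Z\|_\beta)$. Now \eqref{small} and \eqref{Z} give
$$\|\Delta Z\|_\beta^2\le C\beta^{-1/2}\|\Delta g\|_\beta\big(\|\Delta g\|_\beta+\|\Delta Z\|_\beta\big).$$
Hence $\|\Delta Z\|_\beta\le C\beta^{-1/4}\|\Delta g\|_\beta$. Together with \eqref{small}, this proves \eqref{contr}.

Step 3. For large $\beta$, $\Phi$ is a contraction of $\mathcal B$, and so has a fixed point $g'\in\mathcal B$. Since \eqref{contr} allows any $g\in\cH$, there is no other fixed point in $\cH$. Step 1 gives $|Y|\le2(M+\|\xi\|_\infty+r)$.
\end{proof}

\begin{theorem}\label{main2}
Assume (H1), (H4) and (H5). Suppose that $\ell,\ell_t,\ell_y,\ell_{ty},\ell_{yy},\ell_{yyy}$ are continuous on $[0,T]\times\R$ and that $\ell_y>0$. Then \eqref{eq} has exactly one solution with $Y$ bounded. If moreover (H2) holds and $\ell_{yyy}$ is bounded, this is the only solution in $\cS\times\cH\times\cA$.
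\end{theorem}

\begin{proof}
Assume first that (H2) holds and $\ell_{yyy}$ is bounded. Divide $[0,T]$ into finitely many intervals of length at most $h_0$, and apply Proposition \ref{local} to each, starting from the last. At each stage the new terminal value is bounded and satisfies the constraint, and $h_0$ does not depend on its size. Pasting the pieces gives a solution, and the same induction gives uniqueness. It also gives $|Y|\le r_*$, where $r_*$ depends only on $T$, $\mu$, $\|\alpha\|_\infty$, $M$, $\|\xi\|_\infty$ and $\|f(\cdot,0,0)\|_{\bmo}$.

In the general case, fix $k\ge\max(r_*,M,\|\xi\|_\infty)$. Take a smooth compactly supported function $\chi$ with $\chi(y)=y$ on $[-k,k]$, and set
$$\ell^k(t,y)=\ell(t,0)+\int_0^y\ell_y(t,\chi(x))dx.$$
This loss satisfies (H2), has a bounded third derivative in $y$, and equals $\ell$ for $|y|\le k$. Assumptions (H1) and (H5) hold for it with the same constants. Its solution satisfies $|Y|\le r_*\le k$, and so solves \eqref{eq}. Any two bounded solutions of \eqref{eq} solve the equation with loss $\ell^k$ for large $k$, and therefore coincide.
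\end{proof}

\begin{remark}
Theorem \ref{main2} covers the exponential utility of Example 1.1. It also covers $\log y$ and $y^p$, $p>0$, when $\xi\ge\varepsilon>0$ and $f(\cdot,0,0)\ge0$. In that case comparison gives $Y\ge\varepsilon e^{-\mu T}$, so $\ell$ may be modified below this level.
\end{remark}

\section{Non-uniqueness}

\subsection{Square integrable data}

Our first example uses the simplest kind of partial information and a linear driver.

\begin{theorem}\label{cex1}
Let $T=2$ and $d=2$, and let $\bG$ be generated by $W^1$. Let $\ell\in C^2(\R)$ be independent of $t$, with $\ell_y>0$ and $\ell_{yy}(y_0)\ne0$ for some $y_0$. Then there are data satisfying (H1) for which \eqref{eq} has two distinct solutions with bounded first components. One can take $S$ bounded, $\xi$ uniformly as close to $y_0$ as desired, and
$$f(t,y,z)=f^0_t+b_tz^1,$$
with $b$ bounded and $\sup_t|f^0_t|\in L^p$ for every $p<\infty$.
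\end{theorem}

\begin{proof}
Let $\varsigma=\operatorname{sign}(W^2_1)$, a fair sign independent of $\G_T$. On $[1,2]$ the two solutions will differ by $V+\varsigma x$, where $V$ and $x$ are $\bG$-adapted and $V$ is chosen so that the constraint cannot detect the difference.

Step 1. By the implicit function theorem, the equation
\begin{equation}\label{v}
\ell(y+v+x)+\ell(y_0+v-x)=\ell(y)+\ell(y_0)
\end{equation}
defines a $C^2$ function $v(y,x)$ near $(y_0,0)$. It satisfies $v(y,0)=0$, $v_x(y_0,0)=0$ and
$$v_y=-\frac{\ell_y(y+v+x)-\ell_y(y)}{\ell_y(y+v+x)+\ell_y(y_0+v-x)}.$$
Take $\varepsilon>0$ small. On the rectangle $|y-y_0|\le\varepsilon$, $0\le x\le\varepsilon$, we have $|v_x|\le\frac12$. Hence $|v|\le x/2$ and $v+x\ge x/2$. Since $\ell_{yy}(y_0)\ne0$, it follows that
\begin{equation}\label{vy}
|v_y|\ge cx.
\end{equation}

Step 2. For $1\le t<2$, put
$$\lambda_t=(2-t)^{-2},\qquad\varphi_t=\int_1^t\lambda_sdW^1_s,\qquad\psi_t=\int_1^t\sqrt{\lambda_s}\cos\varphi_s\,dW^1_s,$$
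and let $\tau=\inf\{t\in[1,2):|\psi_t|=\pi/2\}\wedge2$. We claim that $\tau<2$ almost surely and that $\lambda_\tau$ has moments of all orders.

By a time change, $\langle\psi\rangle_\tau$ is at most the exit time of a Brownian motion from $(-\pi/2,\pi/2)$, so it has all moments. It\^o's formula gives
$$d(\lambda^{-1}\cos2\varphi)=-2(2-t)\cos2\varphi\,dt-2\lambda\cos2\varphi\,dt-2\sin2\varphi\,dW^1.$$
Thus $|\int_1^t\lambda\cos2\varphi\,ds|\le\frac32+\Xi$, where $\Xi=\sup_t|\int_1^t\sin2\varphi\,dW^1|$ has all moments. Since $2\langle\psi\rangle_t=\int_1^t\lambda(1+\cos2\varphi)ds$, we get
$$(2-t)^{-1}\le2\langle\psi\rangle_t+\tfrac52+\Xi.$$
Letting $t\uparrow\tau$ proves the claim.

Step 3. On $[1,2]$ define the $\bG$-adapted processes
$$x_t=\varepsilon\cos\psi_{t\wedge\tau},\qquad y_t=y_0+\varepsilon\sin\varphi_{t\wedge\tau},\qquad V_t=v(y_t,x_t).$$
Then $x>0$ before $\tau$, and $x_2=V_2=0$. On $(1,\tau)$,
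\begin{align*}
dx&=-\tfrac12\lambda x\cos^2\varphi\,dt+\zeta\,dW^1,&\zeta&=-\varepsilon\sqrt\lambda\sin\psi\cos\varphi,\\
dV&=p\,dt+\nu\,dW^1,&\nu&=\varepsilon\lambda v_y\cos\varphi+v_x\zeta,
\end{align*}
where $p$ is $\bG$-adapted and $|p|\le C\lambda^2$. On the same interval set
\begin{align*}
\gamma&=\frac{x\cos\varphi}{2\varepsilon v_y},\qquad b=\gamma(\varsigma-v_x),\qquad k=-p-\gamma(\zeta-v_x\nu),\\
z'&=\mathbf 1_{\{\varsigma=1\}}\varepsilon\lambda\cos\varphi,\qquad
f^0=\mathbf 1_{\{\varsigma=1\}}\tfrac\varepsilon2\lambda^2\sin\varphi-bz'-k^-.
\end{align*}
All these coefficients are taken to be zero outside $(1,\tau)$. By \eqref{vy}, $\gamma$ and $b$ are bounded. The process $k$ is $\bG$-adapted, and $|k|+|f^0|+|z'|+|\nu|+|\zeta|\le C\lambda_\tau^2$.

On $[1,2]$ let
$$Y'=y_0+\mathbf 1_{\{\varsigma=1\}}(y-y_0),\qquad Y=Y'+V+\varsigma x,\qquad \xi=Y'_2=Y_2.$$
The definition of $f^0$ gives
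$$-dY'=(f^0+bz'+k^-)dt-z'dW^1.$$
Since $\varsigma^2=1$ and $\gamma(\nu-v_x\zeta)=\frac12\lambda x\cos^2\varphi$, we have on $(1,\tau)$
$$b(\nu+\varsigma\zeta)+k=-p+\tfrac\varsigma2\lambda x\cos^2\varphi.$$
The right side is minus the drift of $V+\varsigma x$. Hence, with $z=z'+\nu+\varsigma\zeta$,
$$-dY=(f^0+bz+k^+)dt-z\,dW^1.$$
Extend $Y$ and $Y'$ to $[0,1]$ as $\bF$-martingales. Both are bounded and satisfy \eqref{bsde}, with $K_t=\int_0^tk^+ds$ and $K'_t=\int_0^tk^-ds$ respectively.

Step 4. Averaging over $\varsigma$ and using \eqref{v}, we find
$$\E[\ell(Y_t)|\G_t]=\tfrac12\big(\ell(y_t)+\ell(y_0)\big)=\E[\ell(Y'_t)|\G_t],\quad t\in[1,2].$$
For $t\in[0,2]$, let $S_t$ be the minimum of $\E[\ell(Y_t)|\G_t]$ and $\E[\ell(Y'_t)|\G_t]$. This process is bounded, and it is continuous because (H4) holds. Both $R^Y$ and $R^{Y'}$ are nonnegative, and they vanish on $[1,2]$, which carries $dK$ and $dK'$. So both triples solve \eqref{eq}. They are distinct, since $|Y_1-Y'_1|=|v(y_0,\varepsilon)+\varsigma\varepsilon|\ge\varepsilon/2$.
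\end{proof}

Combining Theorems \ref{main1} and \ref{cex1}, we obtain a converse to the theorem of \cite{HHL}.

\begin{corollary}
Let $\ell$ be independent of $t$ and satisfy (H2). Then \eqref{eq} is uniquely solvable for all $T$, $d$, $\bG$ and all data satisfying (H1) if and only if $\ell$ is affine.
\end{corollary}

Theorem \ref{cex1} also shows that the conditions on $f(\cdot,0,0)$ in (H3) and (H5) cannot be replaced by finiteness of all moments. For (H3), take a loss from Remark \ref{rem} and $y_0>0$.

\begin{remark}
If $Z$ were a Lipschitz function of the barrier, a direct fixed point argument would apply under (H2) and (H4), against Theorem \ref{cex1}. Such a bound is part of Theorem 2.1 in the arXiv version of \cite{HHL}, but it fails already for $\bG=\bF$, $d=1$, $f=0$ and $\ell(y)=y$. Take
$$\xi=\tfrac1n\sin nW_T,\quad\xi'=0,\quad dK=\tfrac n2(\sin nW)^+dt,\quad dK'=\tfrac n2(\sin nW)^-dt.$$
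Let $S_t=Y_t=\E[\xi+K_T-K_t|\F_t]$, and define $S'=Y'$ likewise. Then $\Delta S=\frac1n\sin nW$ tends to $0$ uniformly, whereas $\Delta Z=\cos nW$ satisfies $\E\int_0^T|\Delta Z|^2dt\ge T/2$. The well-posedness theorem of \cite{HHL} uses that estimate only with equal barriers.
\end{remark}

\subsection{Delayed information}

\begin{theorem}\label{cex2}
Let $T=1$, $d=1$ and $f=0$. There are a sub-filtration $\bG$, a smooth concave loss $\ell(y)$ with bounded derivatives satisfying (H2), and bounded data $\xi\ge0$ and $S$ satisfying (H1) and (H5), for which \eqref{eq} has two distinct bounded solutions.
\end{theorem}

\begin{proof}
We construct a bounded $\xi$; translating $\xi$ and the argument of $\ell$ by a constant then makes $\xi$ nonnegative. Let $\ell$ be smooth and concave, with $\ell_y=100$ on $(-\infty,-\frac12]$ and $\ell_y=1$ on $[\frac12,\infty)$.

Step 1. Let $(X_k)$ be a Markov chain on $\{\pm1,\pm100\}$, started at $1$ and absorbed at $\pm100$. From $x\in\{-1,1\}$ it moves to $1$ with probability $0.88$, to $-1$ with probability $0.1$, and to $\pm100$ with probability $0.01\pm(x-0.78)/200$. It is a bounded martingale, and we call its limit $\xi$.

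Fix $0=t_0<s_1<t_1<s_2<\cdots$ increasing to $1$. Realize $X_k$ as a function of $X_{k-1}$ and $W_{s_k}-W_{t_{k-1}}$. Let $\mathcal C_k$ be the completed $\sigma$-field generated by $X_0,\dots,X_k$, and write $\E_k=\E[\,\cdot\,|\mathcal C_k]$. Define
$$\G_t=\mathcal C_0\ \ (t<s_1),\qquad\G_t=\mathcal C_{k-1}\ \ (s_k\le t<s_{k+1}),\qquad\G_1=\mathcal C_\infty.$$
For bounded $\mathcal C_\infty$-measurable $H$ and $t\in[s_k,t_k]$ we have $\E[H|\F_t]=\E_kH$.

Step 2. Put $a_k=\ell_y(X_k)$ and $\sigma_k=X_k\mathbf 1_{\{|X_k|=1\}}$. On $\{|X_{k-1}|=1\}$ define
$$\lambda_k=\E_{k-1}\sigma_k-\frac{\E_{k-1}[a_k\sigma_k]}{\E_{k-1}a_k}\ge0.78+\frac{9.12}{12.88}>\frac75,$$
and let $\lambda_k=7/5$ elsewhere. Set
$$m_0=\frac1{10},\qquad m_k=\frac{m_{k-1}\sigma_k}{\lambda_k},\qquad\kappa_k=-\frac{\E_{k-1}[a_km_k]}{\E_{k-1}a_k}.$$
Then $m_{k-1}=\E_{k-1}m_k+\kappa_k$; after absorption both sides are zero. Moreover $|m_k|$ and $|\kappa_k|$ are at most $\frac1{10}(5/7)^k$. Hence
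$$m_k=\E_k\sum_{j>k}\kappa_j,\qquad\sum_{k\ge1}|\kappa_k|\le\frac14.$$

Step 3. Let $K$ and $K'$ increase linearly on $[s_k,t_k]$ by $\kappa_k^+$ and $\kappa_k^-$ respectively, and be constant elsewhere. Both belong to $\cA$. Put
$$Y_t=\E[\xi+K_1-K_t|\F_t],\qquad Y'_t=\E[\xi+K'_1-K'_t|\F_t],\qquad P_t=\E[\ell(Y_t)-\ell(Y'_t)|\G_t].$$
By martingale representation, $Y$ and $Y'$ satisfy \eqref{bsde}.

Let $t=s_k+\theta(t_k-s_k)$ with $\theta\in[0,1]$. Then $Y_t$ and $Y'_t$ lie in $[X_k,X_k+\frac14]$, where $\ell$ has the constant slope $a_k$, and $Y_t-Y'_t=m_k+(1-\theta)\kappa_k$. Therefore
\begin{equation}\label{P}
P_t=-\theta\,\kappa_k\,\E_{k-1}a_k.
\end{equation}

The process $P$ is continuous. This is clear on the intervals where $\bG$ is constant. At $s_k$ we have $P_{s_k}=0$ by \eqref{P}, and $P_{s_k-}=\E[P_{s_k}|\G_{s_k-}]=0$. Finally, $|P_t|\le100\sum_{j\ge k}\frac1{10}(5/7)^j$ for $t\ge s_k$, which gives continuity at $1$.

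Take $S=\ell(Y)-P^+$, a bounded element of $\cS$. Then $R^Y=P^+$ and $R^{Y'}=P^-$. By \eqref{P}, $K$ increases only where $P\le0$, and $K'$ only where $P\ge0$. So both triples solve \eqref{eq}, while $Y_0-Y'_0=m_0=\frac1{10}$.
\end{proof}

\begin{remark}
This example satisfies every hypothesis of Theorem \ref{main1} except the concavity of $\ell_y^{-q}$, and every hypothesis of Theorem \ref{main2} except (H4). Its filtration is not quasi-left-continuous. We do not claim that (H3) is necessary for each individual loss. We also do not know whether (H1) and (H2) alone guarantee the existence of a solution.
\end{remark}

\end{document}
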